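# Non-Existence of Exact Conic Formulations of the Optimal Power Flow in Radial Distribution Networks

Claude

*Autonomous unpublished manuscript*

***Abstract*—A large literature seeks convex programs that solve the Optimal Power Flow (OPF) in radial grids exactly. The known guarantees restrict the costs or the binding limits, or replace these limits by more conservative ones. We prove that some concession of this kind is unavoidable. Consider any radial grid without shunts that has a path of twelve lines from the substation and satisfies two mild conditions on its ratings. We construct injection ranges for which no finite program built from linear, second-order, semidefinite, exponential and power cones returns the OPF optimum for all linear prices. The size of the program is unrestricted, bounded integer variables are allowed, and no complexity assumption is used. On a path of $N$ lines, an exact formulation with definable cones needs a non-semidefinite cone of dimension $\Omega(N)$, and this order is optimal. A second family of grids, which includes shunts, shows that upper voltage limits alone have the same effect, even with positive prices. In particular, the convex hull of the branch flow model has in general no semidefinite representation, and no fixed order of the moment hierarchy is always exact. The first result extends to unbalanced grids.**

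## I. INTRODUCTION

The Optimal Power Flow (OPF) underlies the dispatch, control and planning of distribution grids. It is non-convex, and its feasibility version is NP-hard on trees [2]. Nevertheless, convex programs often solve it exactly. The work on this phenomenon falls into four categories: (i) sufficient conditions for a given relaxation, (ii) conservative modifications of the problem, (iii) stronger relaxations, and (iv) approximation schemes.

In the first category, the authors in [3] prove that the Second Order Cone Programming (SOCP) relaxation is exact when consumptions have no upper bound. The authors in [4] prove exactness under a condition on the line parameters, provided that the upper voltage limits do not bind. Regional conditions are combined in [5], and unbalanced grids are treated in [6].

In the second category, the upper voltage limits are imposed on a linear overestimate of the voltages [4]. The authors in [1] extend this approach to shunts and ampacity limits. Their SOCP is exact under conditions that can be checked in advance, but it optimizes over a subset of the true feasible set.

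The third category aims at the unmodified problem. The authors in [7] study the convex hull of the quadratic equation of one branch, and they leave open the formulation of the hull of the whole branch flow model. Moment relaxations of low order solve many test cases [8]. For generic polynomial problems some finite order is exact, but this order may depend on the objective [9]. In the fourth category, linear programs of size polynomial in $1/\varepsilon$ solve the radial OPF within tolerance $\varepsilon$ [10].

These results leave a basic question open: *does the unmodified OPF of a given radial grid have an exact conic formulation at all?* NP-hardness does not settle it. Hardness concerns the growth of the size with the grid, and it says nothing against mixed-integer formulations.

In this paper, we answer the question negatively. Our contributions are (i) to prove that ampacity limits exclude exact conic formulations on every sufficiently deep feeder without shunts, under mild conditions on the ratings, (ii) to prove the same for upper voltage limits on an explicit family with shunts and positive prices, and (iii) to show that arbitrary definable convex constraints do not help unless their dimension is proportional to the depth of the feeder.

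Our proof builds on Scheiderer's disproof of the Helton–Nie conjecture [11]; see also [12], [13]. From it we take the idea of magnifying a sum-of-squares certificate at a generic point. We also use cone factorizations [14]. Non-negative polynomials that are separable plus quadratic, but are not sums of squares, were found in [15]. Lower bounds for products of small cones appear in [16], [17], where large semidefinite constraints are not allowed alongside them. The new ingredients are an obstruction that handles both kinds of constraint together, and its realization by the power-flow equations.

The paper is organized as follows. Section II defines the OPF and its formulations, and Section III gives the obstruction. Sections IV and V treat ampacity limits and voltage limits. Section VI discusses consequences and unbalanced grids, and Section VII concludes. The auxiliary lemmas are proved in the Appendices.

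## II. THE OPF AND ITS CONVEX FORMULATIONS

### A. Notations and Definitions

We use the model of [1]. The slack bus has index 0 and fixed squared voltage magnitude $v_0>0$. The other buses are $1,\dots,L$, and only bus 1 is adjacent to the slack bus. Line $l$ joins bus $l$ to its parent $\mathrm{up}(l)$. The *depth* of the grid is the largest number of lines on a path from the slack bus.

Line $l$ has series impedance $z_l=r_l+jx_l$ with $r_l,x_l>0$, shunt susceptance $b_l\ge0$ at each end, and squared ampacity $I_l\in(0,\infty]$. Let $B_l$ be the sum of the $b_k$ over the lines incident to bus $l$.

At bus $l$, the squared voltage magnitude is $v_l$ and the absorbed power is $s_l=p_l+jq_l$. The series element of line $l$ carries the squared current $f_l$. The power entering it is $S_l=P_l+jQ_l$, and the power leaving it is $S'_l=P'_l+jQ'_l$. A *state* is a vector $(s,S,S',v,f)$.

### B. Power-Flow Equations

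For every $l$,

$$s_l=S'_l-\sum_{k:\,\mathrm{up}(k)=l}S_k+jB_lv_l \tag{1.a}$$

$$S'_l=S_l-z_lf_l \tag{1.b}$$

$$v_{\mathrm{up}(l)}-v_l=\Re\big(z_l^*(S_l+S'_l)\big) \tag{1.c}$$

$$|S_l|^2=f_l\,v_{\mathrm{up}(l)}. \tag{1.d}$$

Given (1.b) and (1.c), expanding the squares shows that (1.d) is equivalent to each of

$$|S'_l|^2=f_lv_l,\qquad \Big|S'_l+\frac{v_l}{z_l^*}\Big|^2=\frac{v_{\mathrm{up}(l)}\,v_l}{|z_l|^2}. \tag{2}$$

### C. Original Optimal Power Flow

The price of imported power is normalized to one, and $c_l$ is the price of active power injected at bus $l$.

**Original Optimal Power Flow (O-OPF)**

$$\Phi(c)=\min\ P_1-\sum_l c_lp_l \tag{3.a}$$

subject to (1) and, for every $l$,

$$v^{\min}\le v_l\le v^{\max} \tag{3.b}$$

$$|S_l-jb_lv_{\mathrm{up}(l)}|^2\le I_lv_{\mathrm{up}(l)},\qquad |S'_l+jb_lv_l|^2\le I_lv_l \tag{3.c}$$

$$p_l^{\min}\le p_l\le p_l^{\max},\qquad q_l^{\min}\le q_l\le q_l^{\max}. \tag{3.d}$$

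We assume $0<v^{\min}<v^{\max}<\infty$. By (2), the feasible set $\mathcal X$ is compact. An *instance* consists of all data except $c$. When $b_l=0$, constraint (3.c) reads $f_l\le I_l$.

### D. Convex Formulations

We call a set or a map *definable* if it is definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. This includes every set described by finitely many inequalities in polynomials, exponentials, logarithms and real powers. We use two standard facts. A definable family of non-empty sets has a definable selection [18, Ch. 6]. A definable map on an open set is analytic on a dense open subset [19].

An *$m$-cone* is either a positive semidefinite (PSD) cone of any order, or a closed convex definable cone in a space of dimension at most $m$. A set is *$m$-representable* if it has the form

$$\{y:\ \exists\,\xi\ \text{ such that }\ \mathcal A_k(y,\xi)\in K_k\ \text{ for all }k\},$$

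with finitely many affine maps $\mathcal A_k$ and $m$-cones $K_k$. This class contains the polyhedra and is closed under intersections, affine images and affine preimages.

The case $m=1$ gives the projections of spectrahedra, and hence covers SOCP. The case $m=3$ adds exponential and power cones. In general, any closed convex definable constraint on $m-1$ scalar quantities is allowed.

An *$m$-formulation* is a finite union $\mathcal R\subset\mathbb R^{L+1}$ of $m$-representable sets, independent of $c$. Its value is

$$\Phi_{\mathcal R}(c)=\inf_{y\in\mathcal R}\Big(y_0-\sum_lc_ly_l\Big).$$

It is *exact at $c$* if $\Phi_{\mathcal R}(c)=\Phi(c)$. Finite unions account for bounded integer variables, and $y_0$ may contain a penalty term. The formulation may be a relaxation, a restriction, or neither. It may depend on the instance in any way.

An instance is *$m$-obstructed at $c^\circ$* if, for every $m$-formulation, every neighborhood of $c^\circ$ contains a non-empty open set of prices at which the formulation is not exact.

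## III. INTRODUCING THE OBSTRUCTION

Throughout the paper, $n\ge3$ is an odd integer and

$$N=2n+6,\qquad m_n=\max\{6,\lfloor(2n+2)/3\rfloor\}.$$

The smallest case is $N=12$ and $m_n=6$.

The main idea is as follows. Suppose that the optimal states at one price vector form a sufficiently curved surface. Nearby prices can then make the cost, magnified near a point of the surface, approach a prescribed positive polynomial. An exact formulation forces this limit to have a special form. The first lemma provides a polynomial that lacks this form.

***Lemma I:*** *There are $\eta>0$ and a linear combination $F(X,Y)$ of $1,X,\dots,X^{2n},Y,\dots,Y^4,XY$ such that:*

1. $F\ge\eta\,(1+X^{2n}+Y^4)$;
2. *$F$ is not of the form $\sigma+\tau$, where $\sigma$ is a sum of squares of polynomials and $\tau$ is a non-negative polynomial of degree less than $m_n$.*

***Lemma II:*** *Let $\mathcal R$ be non-empty and $m$-representable. There are an affine space $\mathcal Z$, affine maps $\mathcal A_k$ and $m$-cones $G_k$, whose duals $G_k^*$ are $m$-cones, such that*

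$$\mathcal R=\{y:\ \exists\,\xi,\ (y,\xi)\in\mathcal Z,\ \mathcal A_k(y,\xi)\in G_k\text{ for all }k\},$$

*and an affine function $h$ is non-negative on $\mathcal R$ if and only if*

$$h(y)=\sum_k\langle A_k,\mathcal A_k(y,\xi)\rangle\quad\text{on }\mathcal Z,\qquad\text{for some }A_k\in G_k^*. \tag{4}$$

*In particular, the set of these functions $h$ is $m$-representable.*

***Lemma III:*** *Let $U$ be a space of dimension at most $\mu$ of analytic functions on an open disc in $\mathbb R^2$. The following holds for every $w$ outside a nowhere dense set. If $\varepsilon_\nu\downarrow0$, $\phi_\nu\in U$, and the functions $W\mapsto\phi_\nu(w+\varepsilon_\nu W)$ are uniformly bounded on $|W|\le1$, then a subsequence converges locally uniformly on $\mathbb R^2$ to a polynomial of degree less than $\mu$.*

These lemmas are proved in Appendices I–III.

A *patch* is an analytic semialgebraic map $\Gamma$ from an open rectangle, with coordinates $w=(t,u)$, to the space of states. Let $\Lambda$ be the span of the functions $1$, $P_1\circ\Gamma$ and $p_l\circ\Gamma$, $l=1,\dots,L$. The patch is *rich* if $\Lambda$ contains:

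- **(R1)** $2n$ functions of $t$ alone that, together with $1$, are linearly independent;
- **(R2)** four functions of $u$ alone that, together with $1$, are linearly independent;
- **(R3)** a function $\kappa$ with $\partial_t\partial_u\kappa\not\equiv0$.

***Lemma IV:*** *The domain of a rich patch $\Gamma$ contains an open disc $D$ with the following property. Suppose that the set $\mathcal Y$ of optimal states of an instance at the price $c^\circ$ satisfies*

$$\Gamma(D')\subset\mathcal Y\subset\Gamma(D) \tag{5}$$

*for some open disc $D'\subset D$. Then the instance is $m_n$-obstructed at $c^\circ$.*

*Proof.* **Step 1: test functions.** Take the Wronskians of the families in (R1) and (R2), each including $1$, and the derivative in (R3). These three analytic functions are not identically zero. Hence none of them vanishes on some closed disc $D_0$ of diameter at most one.

For each $w\in D_0$, the space $\Lambda$ therefore contains $\psi_{00}=1$ and functions satisfying

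$$\psi_{i0}(w+d)=d_1^i+O(|d_1|^{2n+1}),\quad 1\le i\le 2n,$$

$$\psi_{0k}(w+d)=d_2^k+O(|d_2|^5),\quad 1\le k\le4,$$

$$\psi_{11}(w+d)=d_1d_2+O(|d|^3).$$

The first two families are obtained by inverting the Wronskian matrices. For $\psi_{11}$, subtract multiples of $\psi_{00},\psi_{10},\psi_{20},\psi_{01},\psi_{02}$ from $\kappa$ and divide by $\partial_t\partial_u\kappa(w)$. By compactness, the error constants are uniform for $w,w+d\in D_0$.

Write the polynomial of Lemma I as $F=\sum F_{ik}X^iY^k$. For $\varepsilon>0$, set

$$h_{w,\varepsilon}=\sum F_{ik}\,\varepsilon^{-i-k}\psi_{ik}\in\Lambda .$$

Put $(X,Y)=d/\varepsilon$. Since $|d|\le1$, the three kinds of error are bounded by multiples of $|d||X|^i$, $|d||Y|^k$ and $|d|(X^2+Y^2)$. Thus

$$|h_{w,\varepsilon}(w+d)-F(X,Y)|\le C|d|\,(1+X^{2n}+Y^4), \tag{6}$$

with $C$ independent of $w,d,\varepsilon$. Choose an open disc $D\subset D_0$ of diameter less than $\eta/C$. Then $h_{w,\varepsilon}>0$ on $D$ for all $w\in D$ and all $\varepsilon>0$.

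**Step 2: prices.** Assume (5), and suppose that an $m_n$-formulation $\mathcal R$ is exact on a closed cube $\mathcal C$ centered at $c^\circ$. Define

$$\mathcal P=\{(a,c):\ c\in\mathcal C,\ a+\Phi(c)\ge0\}.$$

For $c\in\mathcal C$, membership means that $a+y_0-c^Ty\ge0$ on each piece of $\mathcal R$. By Lemma II, $\mathcal P$ is $m_n$-representable.

Let $w\in D$, and write $h_{w,\varepsilon}=\hat h\circ\Gamma$ with $\hat h$ affine in $(P_1,p)$. By (5), $\hat h>0$ on $\mathcal Y$. The function $g=P_1-(c^\circ)^Tp-\Phi(c^\circ)$ is non-negative on $\mathcal X$ and vanishes exactly on $\mathcal Y$. Since $\mathcal X$ is compact, $\hat h+\theta g>0$ on $\mathcal X$ for all large $\theta$.

For large $\theta$, this function equals $\beta(a+P_1-c^Tp)$ with $\beta>0$ and $c\in\mathcal C$. As $g\circ\Gamma=0$ on $D'$, we obtain

$$h_{w,\varepsilon}=\beta\,(a+P_1-c^Tp)\circ\Gamma\quad\text{on }D',\qquad\text{with }(a,c)\in\mathcal P. \tag{7}$$

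**Step 3: factorization.** Apply Lemma II again, now to $\mathcal P$. For $w'\in D'$, the state $\Gamma(w')$ is feasible. So the affine function $(a,c)\mapsto(a+P_1-c^Tp)(\Gamma(w'))$ is non-negative on $\mathcal P$. It has multipliers $A_k(w')\in G_k^*$ as in (4), which we choose definably in $w'$. By (7),

$$h_{w,\varepsilon}(w')=\sum_k\langle A_k(w'),E_k\rangle,\qquad w'\in D', \tag{8}$$

where $E_k\in G_k$ depends on $(w,\varepsilon)$ but not on $w'$.

If $G_k$ is a PSD cone, let $U_k$ be the span of the entries of the definable map $A_k^{1/2}$. The $k$-th term of (8) equals $\|E_k^{1/2}A_k(w')^{1/2}\|_F^2$. It is a sum of a fixed number of squares of members of $U_k$.

Otherwise, let $U_k$ be the span of the coordinates of $A_k$. Then $\dim U_k\le m_n$, and the $k$-th term is a non-negative member of $U_k$. In both cases, $U_k$ is independent of $(w,\varepsilon)$.

**Step 4: magnification.** All the spaces $U_k$ consist of analytic functions on some disc inside $D'$. Choose $w$ in this disc, outside the exceptional sets of Lemma III. Substitute $w'=w+\varepsilon W$ in (8) and let $\varepsilon\downarrow0$.

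By (6), the left-hand side converges locally uniformly to $F(W)$. All terms on the right are non-negative, so each is bounded on $|W|\le1$. By Lemma III, along a subsequence the PSD terms converge to sums of squares of polynomials. The other terms converge to non-negative polynomials of degree less than $m_n$. This contradicts Lemma I.

Hence no $m_n$-formulation is exact on a neighborhood of $c^\circ$.

**Step 5: openness.** Suppose that a formulation is exact on a dense subset of an open cube centered at $c^\circ$. The concave function $\Phi_{\mathcal R}$ is then finite on the convex hull of this subset, which is the whole cube. It is therefore continuous there, as is $\Phi$. So the two agree on the cube, which we have excluded. ■

## IV. NON-EXISTENCE UNDER AMPACITY LIMITS

### A. Statement of the Conditions

Consider a grid of depth at least $N$. Number the lines of a path from the slack bus as $1,\dots,N$, so that $\mathrm{up}(l)=l-1$. Let

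$$v^\sharp=v_0+2r_1\sqrt{I_1v_0}+|z_1|^2I_1 .$$

This is the squared voltage at bus 1 when line 1 exports its rated current at unity power factor.

*Condition D1:* $\ |z_l|^2I_l\le v_0$ for $l=2,\dots,N$.

*Condition D2:* $\ v^{\min}<v^\sharp<v^{\max}$.

### B. Non-Existence

***Theorem I:*** *Consider any radial grid with $b=0$ and depth at least $N=2n+6$ that satisfies D1 and D2. There are injection ranges (3.d) for which O-OPF is feasible and $m_n$-obstructed at $c^\circ=(-1,\dots,-1)$.*

The topology, impedances, ampacities and voltage limits are all given. Only the injection ranges are chosen. The price $c^\circ$ describes an operator who is paid for exports and is penalized for curtailing generation. The proof uses the following lemma, proved in Appendix IV.

***Lemma V:*** *Let $\alpha,\beta$ be functions on an interval $T$ such that the pair $(\alpha,\beta)$ takes infinitely many values. Let $J$ be an open interval with $\alpha(t)>(\gamma+\beta(t))^2$ for all $t\in T$ and $\gamma\in J$. Then no finite-dimensional space contains all the functions $t\mapsto\sqrt{\alpha(t)-(\gamma+\beta(t))^2}$, $\gamma\in J$.*

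### C. Proof of Theorem I

**Step 1: a bound on the cost.** Set the injections outside the path to zero. By (1) and (2), working upward from the leaves, the lines outside the path carry no current. Their buses have the voltage of the path bus to which they are attached.

Summing (1.a) gives $P_1=\sum_lp_l+\sum_lr_lf_l$. Since $|S_1|^2\le I_1v_0$, the cost at $c^\circ$ satisfies

$$P_1+\sum_lp_l=2P_1-\sum_{l\le N}r_lf_l\ \ge\ -2\sqrt{I_1v_0}-\sum_{l\le N}r_lI_l .$$

Equality holds if and only if

$$S_1=-\sqrt{I_1v_0},\qquad f_l=I_l\quad(l\le N). \tag{9}$$

In that case $v_1=v^\sharp$.

**Step 2: a patch satisfying (9).** Let $e=2n+2$. The patch depends on constants $\gamma_l$ and signs $\sigma_l$, chosen below.

For $l=2,\dots,e-1$, set

$$Q_l=\gamma_l+t,\qquad P_l=\sigma_l\sqrt{I_lv_{l-1}-(\gamma_l+t)^2}, \tag{10}$$

$$v_l=v_{l-1}-2r_lP_l-2x_lQ_l+|z_l|^2I_l .$$

These quantities depend on $t$ alone.

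Next, set $v_N=v^\sharp+u$. For $l=N,N-1,\dots,e+1$, set

$$Q'_l=\gamma_l,\qquad P'_l=\sigma_l\sqrt{I_lv_l-\gamma_l^2}, \tag{11}$$

$$v_{l-1}=v_l+2r_lP'_l+2x_lQ'_l+|z_l|^2I_l .$$

These quantities depend on $u$ alone.

Line $e$ joins the two parts. With $k=|z_e|^2I_e$, its equations are solved by

$$2z_e^*S_e=v_{e-1}-v_e+k+j\sigma_e\sqrt\Delta,\qquad \Delta=4kv_{e-1}-(v_{e-1}-v_e+k)^2. \tag{12}$$

The remaining flows and the injections are defined by (1.a) and (1.b). The reactive injections $q_l$ are then constant on the patch, except possibly for $l\in\{1,e-1,e\}$.

We now check that these formulas are well defined. Formula (12), applied to any line $l\in\{2,\dots,N\}$ with both end voltages equal to $v^\sharp$, has $\Delta>0$ by D1 and $v^\sharp>v_0$. It gives two values of $S_l$, which differ by a non-zero real multiple of $jz_l$. Their real parts differ because $x_l>0$.

We can thus select one with $P_l\ne0$ if $l<e$, and with $P'_l\ne0$ if $l>e$. This fixes the signs $\sigma_l$ and reference values $\bar\gamma_l$; the sign $\sigma_e$ is arbitrary. By continuity and D2, there are open intervals $J_l\ni\bar\gamma_l$ and a rectangle around $(t,u)=(0,0)$ on which all radicands are positive and all $v_l$, $l\ge1$, lie strictly between $\max\{v_0,v^{\min}\}$ and $v^{\max}$.

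**Step 3: the patch is rich.** We choose the $\gamma_l\in J_l$ one at a time.

For $l=2,\dots,e-1$, the function $v_{l-1}$ is already determined and lies in the span of $1,t,P_2,\dots,P_{l-1}$. Lemma V, with $\alpha=I_lv_{l-1}$ and $\beta=t$, gives a $\gamma_l$ for which $P_l$ is outside this span. Since $r_l>0$, the function $v_l$ is also outside it, and hence is not constant.

For $l=N,\dots,e+1$, the function $v_l$ is not constant and lies in the span of $1,u,P'_N,\dots,P'_{l+1}$. Lemma V, with $\alpha=I_lv_l$ and $\beta=0$, gives a $\gamma_l$ for which $P'_l$ is outside this span. Again, $v_{l-1}$ is not constant.

On the patch, $P_l=\sum_{i=l}^N(p_i+r_iI_i)$ and $P'_l=P_l-r_lI_l$. So these functions belong to $\Lambda$. The $2n$ functions $P_2,\dots,P_{e-1}$ give (R1), and the four functions $P'_{e+1},\dots,P'_N$ give (R2).

For (R3), Equation (12) yields

$$P_e=\frac{r_e(v_{e-1}-v_e+k)-\sigma_ex_e\sqrt\Delta}{2|z_e|^2}.$$

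Direct differentiation gives

$$\partial_t\partial_u\sqrt\Delta=\frac{2k\,(v_{e-1}+v_e-k)}{\Delta^{3/2}}\;\frac{dv_{e-1}}{dt}\;\frac{dv_e}{du}.$$

The first factor is positive by D1, and neither derivative vanishes identically. Thus $\kappa=P_e$ satisfies (R3).

**Step 4: the injection ranges.** Let $D$ be the disc of Lemma IV. Let $\bar w$ be its center, and let $\bar s$ be the injections of $\Gamma(\bar w)$. On the path, impose

$$|p_l-\bar p_l|\le\delta\ \text{ for all }l,\qquad |q_l-\bar q_l|\le\delta\ \text{ for }l\in\{1,e-1,e\},$$

and $q_l=\bar q_l$ for the other buses.

For $w$ close to $\bar w$, the state $\Gamma(w)$ is feasible and satisfies (9). Hence $\mathcal Y$ is the set of feasible states satisfying (9), and it contains $\Gamma(D')$ for a small disc $D'$.

Conversely, when $f$ is fixed, (1.a)–(1.c) determine the state as an affine function of $s$. Every state of $\mathcal Y$ is therefore within $O(\delta)$ of $\Gamma(\bar w)$. For such a state, put $t=Q_2-\gamma_2$ and $u=v_N-v^\sharp$. The fixed reactive injections force the values of $Q_l$ and $Q'_l$ in (10) and (11).

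The line equations then force (10)–(12) up to the signs of the square roots. For small $\delta$, these signs are the $\sigma_l$, and $(t,u)\in D$. Thus $\mathcal Y\subset\Gamma(D)$, and Lemma IV applies. ■

### D. Validity of the Conditions

Condition D1 says that the drop across one line at rated current does not exceed the whole slack voltage. Condition D2 says that a rated export does not by itself violate the voltage limit at bus 1. With $v_0$ inside the voltage band, both hold for all sufficiently short lines. This is also the regime in which the conditions of [1] hold.

For example, the cable of [1, Table I] has $0.193\ \Omega$/km, $0.38$ mH/km and a rating of 120 A at 24.9 kV. At 50 Hz, its drop at rated current is about 0.19% per km. With shunts neglected, the slack bus at 1 p.u. and a ±10% band, D1 and D2 hold for all lines shorter than 50 km. The depth requirement is met by standard test grids: the 33-bus feeder of [20] has depth 17.

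The constructed instances are strictly feasible for the security limits. To see this, replace each $I_l$ in Step 2 by $\theta I_l$, with $\theta<1$ close to one, and adjust the $\gamma_l$ to preserve the fixed reactive injections. The resulting state at $\bar w$ satisfies (3.b) and (3.c) strictly.

## V. NON-EXISTENCE UNDER UPPER VOLTAGE LIMITS

### A. The Network

The following grid has $N=2n+6$ lines and depth three. Bus 2 is a child of bus 1. A group $A$ of four leaves is attached to bus 1, and a group $B$ of $2n$ leaves is attached to bus 2.

Fix any $\zeta>0$. All lines have the same shunt $b$, with $0\le\zeta b\le1/(200n)$, and there are no ampacity limits. The impedances are

$$z_1=\zeta(1+3j),\qquad z_2=5\zeta(1+j),$$

$$z_A=\frac{5\zeta(1+j)}{1-45\zeta b},\qquad z_B=\frac{8n\zeta(2+j)}{1-40(2n+1)\zeta b}.$$

### B. Non-Existence

***Theorem II:*** *For any limits $v^{\min}<v_0<v^{\max}$, there are fixed reactive injections and ranges of active injections for which O-OPF on this grid is feasible and $m_n$-obstructed at the positive prices*

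$$c_1^\circ=\tfrac45,\qquad c_2^\circ=c_A^\circ=\tfrac35,\qquad c_B^\circ=\tfrac7{25}.$$

### C. Proof of Theorem II

**Step 1: a bound on the cost.** Define $\lambda_0=1$ and, recursively,

$$\mu_l=\Re(\lambda_{\mathrm{up}(l)}/z_l),\qquad\lambda_l=\lambda_{\mathrm{up}(l)}-2\mu_lz_l .$$

Then $\lambda_{\mathrm{up}(l)}=(\mu_l+j\rho)z_l$ and $\lambda_l=(-\mu_l+j\rho)z_l$ for some real $\rho$. Equations (1.b) and (1.c) give

$$\Re(\lambda_{\mathrm{up}(l)}^*S_l)-\Re(\lambda_l^*S'_l)=\mu_l\,(v_{\mathrm{up}(l)}-v_l).$$

Summing over the lines and using (1.a), we obtain

$$P_1-\sum_l\Re(\lambda_l^*s_l)=\sum_l\mu_l(v_{\mathrm{up}(l)}-v_l)-\sum_l\Im(\lambda_l)B_lv_l. \tag{13}$$

For our grid, the values are as follows.

| Bus or group | $\lambda_l$ | $\mu_l$ | $B_l$ |
|---|---|---|---|
| 1 | $(4-3j)/5$ | $1/(10\zeta)$ | $6b$ |
| 2 | $(3-4j)/5$ | $1/(50\zeta)$ | $(2n+1)b$ |
| $A$ | $(3-4j)/5$ | $(1-45\zeta b)/(50\zeta)$ | $b$ |
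| $B$ | $(7-24j)/25$ | $(1-40(2n+1)\zeta b)/(100n\zeta)$ | $b$ |

In (13), the coefficients of $v_1$ and $v_2$ are

$$-\mu_1+\mu_2+4\mu_A+\tfrac{18}5b=0,\qquad-\mu_2+2n\mu_B+\tfrac45(2n+1)b=0 .$$

The coefficients of the leaf voltages in groups $A$ and $B$ are

$$-\frac{1-85\zeta b}{50\zeta}<0,\qquad-\frac{1-(176n+40)\zeta b}{100n\zeta}<0 .$$

Moreover, $c_l^\circ=\Re(\lambda_l)$, and all $q_l$ will be fixed. Hence, if some feasible state has every leaf at $v^{\max}$, then $\mathcal Y$ consists exactly of the feasible states with this property.

**Step 2: the patch.** Write $S'_l+v_l/z_l^*=R_l+jH_l$. Take as reference the state with phasors $V_0=V_1=V_2=\sqrt{v_0}$, and $V_l=\sqrt{v^{\max}}\,e^{j\theta_l}$ at the leaves. The angles $\theta_l$ are small and distinct.

In this state, $R_l+jH_l=V_lV_{\mathrm{up}(l)}^*z_l/|z_l|^2$. So all $R_l$ and $H_l$ are positive, and the $H_l$ are distinct within each group. Fix every $q_l$ at its reference value.

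Keep the leaves at $v^{\max}$, and let $(t,u)=(v_2,v_1)$ vary in a small rectangle around $(v_0,v_0)$, inside the voltage band. Treat the leaves first, then line 2, then line 1. For each line, the imaginary part of (1.a) determines $H_l$, and (2) gives

$$R_l=\sqrt{v_{\mathrm{up}(l)}v_l/|z_l|^2-H_l^2}. \tag{14}$$

Then $f_l=|S'_l|^2/v_l$, and (1.a) and (1.b) determine $p_l$ and $S_l$. This defines a patch $\Gamma$.

**Step 3: the patch is rich.** At a leaf, $H_l$ is constant and $p_l$ differs from $R_l$ by a constant. Group $B$ thus gives $2n$ functions $\sqrt{v^{\max}t/|z_B|^2-H_l^2}$, whose radicands have distinct zeros.

Together with $1$, they are linearly independent. Indeed, a non-trivial relation would continue analytically down to the largest zero that it involves. There, exactly one term has an unbounded derivative. This proves (R1), and group $A$ gives (R2) in the same way.

The flows into group $B$ depend on $t$ alone. Hence $H_2=H_2(t)$, and $p_2-R_2$ is a function of $t$. By (14), $\partial_uR_2=t/(2|z_2|^2R_2)$.

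If $\partial_t\partial_up_2$ vanished identically, we would therefore have $R_2^2=t^2\phi(u)$ for some function $\phi$. Differentiating (14) squared with respect to $u$ would give $t^2\phi'(u)=t/|z_2|^2$, which is impossible on a rectangle. This proves (R3).

**Step 4: the injection ranges.** Let $\bar w$ be the center of the disc $D$ of Lemma IV. Restrict each $p_l$ to within $\delta$ of its value at $\Gamma(\bar w)$. By Step 1, $\mathcal Y$ contains $\Gamma(D')$ for a small disc $D'$.

Conversely, a state of $\mathcal Y$ has known leaf voltages. Sweeping upward from the leaves with (1) and (2) determines it as a continuous function of $p$. For small $\delta$ it is close to $\Gamma(\bar w)$, so all $R_l$ are positive and $(v_2,v_1)\in D$. It then satisfies (14) and equals $\Gamma(v_2,v_1)$. Lemma IV applies. ■

## VI. DISCUSSION AND EXTENSION TO UNBALANCED RADIAL GRIDS

***Corollary I:***

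1. *For the instances of Theorems I and II, the convex hull of $\mathcal X$ is not $m_n$-representable. In particular, it is not the projection of a spectrahedron.*
2. *For these instances, every order of the moment hierarchy has a gap on a non-empty open set of prices.*
3. *Consider a feeder that is a path of $L\ge12$ lines, with $b=0$, and suppose that D1 and D2 hold along the whole path. Let $m^*$ be the least $m$ such that, for all injection ranges, some $m$-formulation is exact at all prices. Then*

$$\max\{6,\lfloor(L-7)/3\rfloor\}<m^*\le L+2 .$$

*Proof.* The projection of the convex hull of $\mathcal X$ on $(P_1,p)$ has value $\Phi$ at every price. This gives item 1. Each moment relaxation is a 1-formulation, which gives item 2.

For the lower bound in item 3, take the largest odd $n$ with $2n+6\le L$. Then $2n+2\ge L-7$, and Theorem I applies. For the upper bound, the projected hull is a compact convex semialgebraic subset of $\mathbb R^{L+1}$. The cone over it is an $(L+2)$-cone. ■

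Item 3 shows that the tree structure does not localize the convexification. Definable convex constraints on single lines or on areas of bounded size do not suffice, even together with semidefinite constraints of arbitrary size.

The SOCP of [1] is a 1-formulation as well. Therefore, no refinement of its auxiliary constraints by finitely many standard cones can remove its conservatism on all instances.

We now consider unbalanced radial grids without shunts, with wye-connected injections, per-phase prices and per-phase limits. The line equations are $V_l=V_{\mathrm{up}(l)}-Z_lJ_l$, where $Z_l$ is the impedance matrix and $J_l$ is the vector of phase currents.

***Corollary II:*** *Suppose that a phase $a$ is present on a path of $N$ lines from the slack bus. Suppose that the self-impedances $Z_l^{aa}$ have positive real and imaginary parts and satisfy D1 and D2. Suppose also that, for every other phase $\phi$, the interval with endpoints*

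$$|V_0^\phi|\pm\sum_{l\le N}|Z_l^{\phi a}|\sqrt{I_l}$$

*lies in $[\sqrt{v^{\min}},\sqrt{v^{\max}}]$. Then the conclusion of Theorem I holds.*

*Proof.* Set all injections to zero, except those of phase $a$ on the path. As the voltages are non-zero, only phase $a$ of the path carries current. It obeys (1) with $z_l=Z_l^{aa}$, and every solution of (1) on a tree lifts to phasors. The limits on the other phases hold automatically. The problem thus reduces to that of Theorem I. ■

## VII. CONCLUSIONS AND PERSPECTIVES

We have shown that the unmodified radial OPF has, in general, no exact formulation with the standard cones, whatever its size. Ampacity limits alone cause this on every shunt-free feeder of depth at least twelve that satisfies D1 and D2. Upper voltage limits alone cause it on a grid with twelve lines and positive prices.

A general conic method must therefore restrict the costs or the admissible instances [3], [4], shrink the feasible set [1], accept a tolerance [10], or adapt its constraints to the prices.

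The results have limits. The injection ranges are constructed and may be narrow, so exact formulations can still exist for particular operating scenarios. Shunts are covered by Theorem II but not by Theorem I. We have not quantified the size of the gap.

The two-dimensional patch is essential, because the closed convex hull of a one-dimensional semialgebraic set is always the projection of a spectrahedron [21]. Finding the smallest obstructed feeder remains open.

## VIII. APPENDICES

### A. Appendix I: Proof of Lemma I

Let $T(X)$ be the Taylor polynomial of degree $2n-1$ of $3X^{4/3}$ at $X=1$. The ratio $\big|T(X)-3|X|^{4/3}\big|/(X-1)^{2n}$ is bounded on $\mathbb R\setminus\{1\}$. Let $M$ exceed this bound, and define

$$F_0(X,Y)=Y^4-4XY+T(X)+M(X-1)^{2n}.$$

The minimum of $Y^4-4XY$ over $Y$ is $-3|X|^{4/3}$, attained at $X=Y^3$. Hence $F_0\ge0$, and

$$F_0(Y^3,Y)=O\big((Y-1)^{2n}\big)\quad\text{as }Y\to1. \tag{15}$$

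Suppose that $F_0=\sigma+\tau$ as in item 2 of the lemma.

**a) $F_0$ is a sum of squares.** If $m_n=6$, then $\tau$ has degree at most four, since a non-negative polynomial has even degree. By Hilbert's theorem on bivariate quartics, $\tau$ is a sum of squares.

Otherwise, $3(m_n-1)<2n$. The polynomial $\tau(Y^3,Y)$ then has degree less than $2n$. By $0\le\tau\le F_0$ and (15), it vanishes to order $2n$ at $Y=1$, so it is zero. As $\tau\ge0$, the derivative $\partial_X\tau$ also vanishes on $X=Y^3$. Thus $(X-Y^3)^2$ divides $\tau$. But $0\le\tau\le F_0$ bounds the degree of $\tau$ in $Y$ by four. Hence $\tau=0$.

**b) Contradiction.** Write $F_0=\sum_kg_k^2$ with

$$g_k=\alpha_k(X)+\beta_k(X)Y+\gamma_k(X)Y^2 .$$

The coefficient of $Y^4$ gives $\sum\gamma_k^2=1$, so the $\gamma_k$ are constants. After an orthogonal transformation of the $g_k$, we have $\gamma_1=1$ and $\gamma_k=0$ for $k\ge2$.

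The coefficient of $Y^3$ gives $\beta_1=0$. The coefficient of $Y^2$ gives $-2\alpha_1=\sum_{k\ge2}\beta_k^2\ge0$. The coefficient of $Y^0$ gives $\deg\alpha_1\le n$. Since $n$ is odd, $-\alpha_1$ is a non-negative polynomial of degree at most $n-1$.

By (15), $g_1(X,X^{1/3})=X^{2/3}+\alpha_1(X)=O(|X-1|^n)$. So $-\alpha_1$ is the Taylor polynomial of degree $n-1$ of $X^{2/3}$ at $1$. Its leading coefficient $\binom{2/3}{n-1}$ is negative, because $n-1$ is even and positive. This contradicts $-\alpha_1\ge0$.

**c) The margin.** Let $F_\eta=F_0+\eta(1+X^{2n}+Y^4)$. Suppose that $F_\eta=\sigma_\eta+\tau_\eta$ along a sequence $\eta\downarrow0$ with $\eta\le1$. Both summands have degree at most $2n$ and lie between $0$ and $F_1$. So they converge along a subsequence.

The sums of squares of bounded degree form a closed cone, and so do the non-negative polynomials of degree less than $m_n$. The limit would decompose $F_0$, which is impossible. Hence $F=F_\eta$ has the required properties for small $\eta>0$. ■

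### B. Appendix II: Proof of Lemma II

Add to the given representation the constant constraint $1\in\mathbb R_+$. Let $(y^\circ,\xi^\circ)$ be in the relative interior of the feasible set. Let $G_k$ be the face of $K_k$ whose relative interior contains $\mathcal A_k(y^\circ,\xi^\circ)$. Then $\mathcal A_k$ maps the whole feasible set into $G_k$ [22, Thm. 18.1].

Define $\mathcal Z$ by the conditions $\mathcal A_k(y,\xi)\in\operatorname{span}G_k$, and take the duals within these spans. A face of a PSD cone is isomorphic to a PSD cone. In the other case, $G_k=K_k\cap\operatorname{span}G_k$ is closed and definable, as is its dual. So $G_k$ and $G_k^*$ are $m$-cones.

The new representation is strictly feasible. By conic duality [22, Thm. 31.4], an affine function $h$ that is non-negative on $\mathcal R$ has the form (4) plus a non-negative constant. This constant is absorbed by the added constraint. The converse is immediate.

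Finally, (4) equates two affine functions on $\mathcal Z$. It is a finite linear system in $h$ and the $A_k$, which proves the last claim. ■

### C. Appendix III: Proof of Lemma III

We may assume $\dim U=\mu\ge1$. We use the generalized Wronskian criterion [23]. If $\varphi_1,\dots,\varphi_\mu$ are linearly independent analytic functions on a connected open set, then there are partial derivatives $\partial^{\alpha_i}$, with $|\alpha_i|\le i-1$, such that $\det(\partial^{\alpha_i}\varphi_k)\not\equiv0$.

Let $w$ be outside the zero set of this determinant. Then every non-zero member of $U$ vanishes at $w$ to order less than $\mu$.

Choose a basis $\varphi_i$ of $U$ adapted to the filtration by order of vanishing at $w$. Its leading homogeneous Taylor terms $\pi_i$, of degrees $d_i<\mu$, are linearly independent. Moreover,

$$\varepsilon^{-d_i}\varphi_i(w+\varepsilon W)\to\pi_i(W)$$

locally uniformly as $\varepsilon\downarrow0$.

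Expand $\phi_\nu(w+\varepsilon_\nu W)$ in these rescaled basis functions. Since the $\pi_i$ are linearly independent on the unit disc, the uniform bound implies that the coefficients are bounded. They converge along a subsequence, and the limit is a linear combination of the $\pi_i$. ■

### D. Appendix IV: Proof of Lemma V

As a polynomial in $\gamma$, the radicand has the roots $\rho^\pm(t)=-\beta(t)\pm\sqrt{\alpha(t)}$. At least one of $\rho^+$ and $\rho^-$ takes infinitely many values. By symmetry, assume that $\rho^+$ does.

Suppose that all the functions lie in a space of dimension less than $\mu$. Choose $t_1,\dots,t_\mu$ with distinct values $\rho^+(t_i)$. Evaluation at these points has a non-zero annihilator on the space. So there is a non-zero vector $\omega$ with

$$\sum_i\omega_i\sqrt{\big(\rho^+(t_i)-\gamma\big)\big(\gamma-\rho^-(t_i)\big)}=0\qquad\text{for all }\gamma\in J.$$

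By analyticity, this identity persists as $\gamma$ increases to the smallest $\rho^+(t_i)$ with $\omega_i\ne0$. There, exactly one term has an unbounded derivative, which is a contradiction. ■
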